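\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\modes}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Free energy and symmetry characterize catalytic thermodynamics with arbitrary conserved charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which state transitions of a finite-dimensional quantum system can be achieved by thermal operations with a catalyst that may become correlated with the system. The charges need not commute, they are conserved exactly, and no reference frame is consumed. A transition is possible to arbitrary accuracy if and only if the free energy does not increase and the final state has every symmetry that the initial state shares with the Gibbs state. Necessity follows from a new no-go theorem: under a connected Lie group, a finite-dimensional catalyst cannot break any symmetry of the input, not even a discrete one. For time translations, this proves the mode no-broadcasting conjecture of Shiraishi and Takagi.
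\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{hermal} operations are the standard model for processes that a small quantum system can undergo in contact with a heat bath~\cite{Janzing,HO}. They are the maps
\[
   \rho\mapsto\tr_B\, U(\rho\otimes\gamma_B)U^\dagger,
\]
where $\gamma_B$ is a Gibbs state and the unitary $U$ commutes with the total energy and with any other conserved charge. The free energy never increases under such a map. Unlike in macroscopic thermodynamics, this is only one constraint among many. Infinitely many R\'enyi free energies remain monotone even if one may borrow a \emph{catalyst}, an auxiliary system that is handed back unchanged and uncorrelated~\cite{Brandao}.

M\"uller and Pastena~\cite{MP} found a way to remove the surplus constraints. They required auxiliary systems to keep only their \emph{marginals}, and replaced the target by a correlated extension for which the unwanted inequalities hold automatically. For majorization of full-rank distributions, what remains is Shannon entropy, which is protected by its subadditivity. In the form later given to this idea in~\cite{Mueller}, one asks for a transition
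\begin{equation}
   \rho_S\otimes c_C\to\omega_{SC},\qquad \omega_S=\sigma,\quad \omega_C=c.
   \label{eqTransition}
\end{equation}
If only energy is conserved and the states commute with the Hamiltonian, the free energy alone decides whether~(\ref{eqTransition}) can be achieved to arbitrary accuracy~\cite{Mueller}.

For general quantum states, a conservation law is also a symmetry constraint, and it has been open exactly how much of that constraint survives the use of correlations. For energy, Shiraishi and Takagi found a sufficient condition on the coherence of $\rho$ and $\sigma$~\cite{ST24,ST25}. They proved a weaker condition to be necessary, and conjectured that the sufficient one is necessary as well~\cite{ST24}. For noncommuting charges, such as the components of angular momentum, the known achievability results use an external reference frame or conserve the charges only on average or approximately~\cite{YFOW,Guryanova,Khanian}.

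Here we solve both problems. Theorem~\ref{TheMain} states that, for any family of charges and any two states, (\ref{eqTransition}) is possible to arbitrary accuracy if and only if
\[
   F(\rho)\geq F(\sigma)\quad\mbox{and}\quad\Sym(\rho)\subseteq\Sym(\sigma),
\]
where $F$ is the free energy and $\Sym(\rho)$ is the group of symmetries common to $\rho$ and the Gibbs state. The proof of sufficiency, like that of~\cite{MP}, involves a correlated extension of the target. We construct one whose auxiliary register takes up all quantitative constraints on asymmetry, and a dimension count based on subadditivity shows that this extension can be reached. Necessity rests on Theorem~\ref{TheNoGo}, which applies to all covariant channels.

Section~\ref{SecResults} states the results and compares them with earlier work. Theorem~\ref{TheNoGo} is proved in Section~\ref{SecNoGo}, Theorem~\ref{TheMain} in Section~\ref{SecMain}, and two corollaries in Section~\ref{SecCorollaries}. Section~\ref{SecConclusions} discusses the assumptions and what is left open.

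\section{Main results and their context}
\label{SecResults}
Fix an integer $m\geq0$ and real numbers $\beta_1,\ldots,\beta_m$. A \emph{system} $X$ is a finite-dimensional Hilbert space with Hermitian operators $Q_X^1,\ldots,Q_X^m$, its \emph{charges}. No relations among them are assumed. Charges add under composition, $Q^j_{XY}=Q^j_X\otimes1+1\otimes Q^j_Y$. A system is \emph{neutral} if its charges are zero, and an operator is \emph{conserving} if it commutes with all charges. The Gibbs state is
\[
   \gamma_X:=\frac{e^{-K_X}}{\tr e^{-K_X}},\qquad K_X:=\sum_{j=1}^m\beta_jQ_X^j.
\]
A \emph{thermal operation} on $X$ is a map $\E(\omega)=\tr_BU(\omega\otimes\gamma_B)U^\dagger$, with $B$ any system and $U$ a conserving unitary on $XB$. For $m=1$ this is the usual definition. In general, these are the non-Abelian thermal operations of~\cite{YFOW} without a reference frame or battery. They are closed under composition and tensor products, and they preserve the Gibbs state.

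We write $H(\rho)=-\tr\rho\log\rho$ for the entropy, with the natural logarithm. The dimensionless \emph{free energy} is the relative entropy to the Gibbs state,
\[
   F(\rho):=-H(\rho)-\tr\rho\log\gamma.
\]
Let $G_S$ be the closure of the group generated by the unitaries $\exp(itQ_S^j)$, $t\in\R$. This is a compact connected Lie group. For a state $\rho$ on $S$, set
\[
   \Sym(\rho):=\{g\in G_S\mid g\rho g^\dagger=\rho,\ g\gamma_Sg^\dagger=\gamma_S\}.
\]
Every finite-dimensional unitary representation of $G_S$ is a system, whose charges are the generators of the one-parameter groups $\exp(itQ^j_S)$ in that representation. All representations are understood to be continuous.

Finally, write $\rho\succ\sigma$ if there are a system $C$, a state $c$ on $C$, and a thermal operation on $SC$ that achieves~(\ref{eqTransition}) exactly.

\begin{table*}
\centering
\caption{Conditions for transition~(\ref{eqTransition}) by thermal operations, to arbitrary accuracy in $\sigma$.}
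\label{TableResults}
\begin{tabular}{|c|c|c|c|}
\hline
charges & states & condition & status\\
\hline\hline
none & classical & $H(\rho)\leq H(\sigma)$ & necessary and sufficient~\cite{Mueller}, after~\cite{MP}\\
\hline
energy & block-diagonal & $F(\rho)\geq F(\sigma)$ & necessary and sufficient~\cite{Mueller}\\
\hline
energy & all & $F(\rho)\geq F(\sigma)$ and $\modes(\sigma)\subseteq\mathbb{Q}\,\modes(\rho)$ & necessary~\cite{ST24}\\
\hline
energy & all & $F(\rho)\geq F(\sigma)$ and $\modes(\sigma)\subseteq\modes(\rho)$ & sufficient~\cite{ST25}; necessary (this paper)\\
\hline
arbitrary & all & $F(\rho)\geq F(\sigma)$ and $\Sym(\rho)\subseteq\Sym(\sigma)$ & necessary and sufficient (this paper)\\
\hline
\end{tabular}
\end{table*}

\begin{theorem}
\label{TheMain}
Let $\rho,\sigma$ be states on a system $S$. There are states $\sigma'$ arbitrarily close to $\sigma$ with $\rho\succ\sigma'$ if and only if
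\begin{itemize}
\item[(i)] $F(\rho)\geq F(\sigma)$, and
\item[(ii)] $\Sym(\rho)\subseteq\Sym(\sigma)$.
\end{itemize}
If in addition (i) is strict and $\sigma$ has full rank, then $\rho\succ\sigma$, and the final mutual information between $S$ and $C$ can be made arbitrarily small. In both statements, catalyst and bath can be chosen to be representations of $G_S$.
\end{theorem}

By the last sentence, the theorem remains true if the charges of all auxiliary systems are required to obey the same commutation relations as those of $S$.

The necessity of (ii) comes from a statement that does not involve temperature. If a group $G$ has unitary representations $U_X$ and $U_Y$, a channel $\Lambda$ from $X$ to $Y$ is \emph{covariant} if $\Lambda(U_X(g)\,\cdot\,U_X(g)^\dagger)=U_Y(g)\Lambda(\cdot)U_Y(g)^\dagger$ for all $g$. We say that $g$ \emph{fixes} a state if its representative commutes with that state.

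\begin{theorem}
\label{TheNoGo}
Let $G$ be a connected Lie group with finite-dimensional unitary representations on $S$, $S'$ and $C$. Let $\Lambda$ be a covariant channel from $SC$ to $S'C$, and let $\rho$ and $c$ be states with $\tr_{S'}\Lambda(\rho\otimes c)=c$. Then every $h\in G$ that fixes $\rho$ also fixes $\sigma:=\tr_C\Lambda(\rho\otimes c)$.
\end{theorem}

When all of $G$ fixes $\rho$, this is the no-broadcasting theorem of Lostaglio and M\"uller~\cite{LM} and of Marvian and Spekkens~\cite{MS}. Applied to subgroups, their theorem protects the identity component of the stabilizer of $\rho$. It cannot be applied to the whole stabilizer, because no-broadcasting is false for finite groups, which have perfect finite-dimensional reference frames. Theorem~\ref{TheNoGo} shows that discrete symmetries are protected nonetheless, provided that the channel is covariant under a connected group containing them.

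For a single charge, the Hamiltonian, this can be expressed in terms of frequencies. Let $\Pi_E$ be the energy eigenprojectors. Following~\cite{ST24}, let $\modes(\rho)$ be the additive subgroup of $\R$ generated by the differences $E-E'$ with $\Pi_E\rho\Pi_{E'}\neq0$. Shiraishi and Takagi~\cite{ST24} showed that time-covariant channels achieve~(\ref{eqTransition}) to arbitrary accuracy if $\modes(\sigma)\subseteq\modes(\rho)$; see also~\cite{KGS}. They showed that $\modes(\sigma)$ must lie in the \emph{rational} span of $\modes(\rho)$, and conjectured that it must lie in $\modes(\rho)$ itself. For example, it was not known whether coherence across an energy gap $2$ can be turned into coherence across a gap $1$. Part (b) below proves their conjecture.

\begin{corollary}
\label{CorModes}
Let $\rho$ and $\sigma$ be states on $S$ and $S'$. Consider the transition~(\ref{eqTransition}) by covariant channels with finite-dimensional catalysts, to arbitrary accuracy in $\sigma$.
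\begin{itemize}
\item[(a)] For a compact connected Lie group, it is possible if and only if every group element that fixes $\rho$ fixes $\sigma$.
\item[(b)] For time translations, it is possible if and only if $\modes(\sigma)\subseteq\modes(\rho)$. For $m=1$ and $S'=S$, this inclusion is equivalent to condition (ii) of Theorem~\ref{TheMain}.
\end{itemize}
\end{corollary}

Table~\ref{TableResults} places Theorem~\ref{TheMain} among the earlier results. For $m=1$, the sufficiency of (i) and (ii) is the main theorem of~\cite{ST25}, which followed analogous results for larger classes of operations~\cite{SS,Shiraishi}. That proof uses an energy ladder and a random walk on it. Ours is different and does not depend on it. For noncommuting charges, the closest result is that of Khanian et al.~\cite{Khanian}, who show that entropy and mean charges govern asymptotic conversion by unitaries that \emph{almost} commute with the charges. We also note that Ao, Philip and Streltsov~\cite{APS} recently reduced correlated catalysis to many-copy conversion in a broad class of resource theories. Their converse requires free informationally complete measurements, and so covers neither covariant nor thermal operations.

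As a non-Abelian example, take a spin $1$ with its three angular momentum components as charges, and $\beta_j=0$. Then $G_S=SO(3)$ acts on $\mathbb{C}^3$ by rotation matrices. If $\rho$ is diagonal with distinct eigenvalues, $\Sym(\rho)$ consists of the four diagonal rotations. Although $\rho$ has no continuous symmetry, the states it can approach are exactly the diagonal ones with entropy at least $H(\rho)$. In particular, no catalyst can give it a nonzero mean spin. A state with trivial $\Sym(\rho)$, however close to this one, can approach every state of at least the same entropy.

The original relation of~\cite{MP} and its thermodynamic version~\cite{LMP} use several catalysts, which become correlated with each other but not with the system. In that setting condition (ii) disappears.

\begin{corollary}
\label{CorTwo}
If $F(\rho)>F(\sigma)$ and $\sigma$ has full rank, then there is a bipartite state $r_{12}$, with marginals $r_1$ and $r_2$, and a thermal operation that maps $\rho\otimes r_1\otimes r_2$ to $\sigma\otimes r_{12}$. Conversely, such a transition with any number of catalysts implies $F(\rho)\geq F(\sigma)$.
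\end{corollary}

That several catalysts can create coherence was shown for time-covariant channels in~\cite{TS22}. The case $m=1$ of Corollary~\ref{CorTwo} could also be derived from~\cite{ST25}.

\section{Proof of Theorem~\ref{TheNoGo}}
\label{SecNoGo}
A catalyst that is used repeatedly acts as the memory of a matrix product state. We show by analytic continuation that the transfer operator of this state, twisted by $h$, has eigenvalue one. The last step, from this eigenvalue to a symmetry, is an argument known from the theory of string order~\cite{String}.

\begin{IEEEproof}
By the covariant Stinespring theorem~\cite{KW}, there are a finite-dimensional unitary representation on a space $E$ and an isometry $V:SC\to S'EC$ which intertwines the representations and satisfies $\Lambda=\tr_EV\cdot V^\dagger$. Let $\bar S$ carry the complex conjugate of $U_S$, and purify $\rho$ by $\psi:=\sum_i|i\rangle\otimes\sqrt\rho\,|i\rangle\in\bar S\otimes S$. Put
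\[
   \chi(g):=\langle\psi|U_{\bar SS}(g)|\psi\rangle=\tr\sqrt\rho\,U_S(g)\sqrt\rho\,U_S(g)^\dagger.
\]
If $h$ fixes $\rho$, then $\chi(h)=1$. With $O:=\bar SS'E$, define an isometry $J:C\to OC$ by $Jx:=(1_{\bar S}\otimes V)(\psi\otimes x)$. Since $V$ is an intertwiner,
\begin{equation}
   J^\dagger\big(U_O(g)\otimes U_C(g)\big)J=\chi(g)\,U_C(g)\qquad(g\in G).
   \label{eqIntertwine}
\end{equation}

The state $c$ is stationary for the channel $\mathcal T:=\tr_OJ\cdot J^\dagger$. The stationary states form a compact convex set, and $\sigma$ depends affinely on $c$. We may therefore assume that $c$ is an extreme point of this set. Let $C_0$ be the support of $c$, and $P$ the projector onto it. From $\tr_OJcJ^\dagger=c$ we see that $J$ restricts to an isometry $J_0:C_0\to O\otimes C_0$. Hence $\mathcal T$ restricts to a channel $\mathcal T_0$ on $C_0$.

The only fixed points of $\mathcal T_0$ are the multiples of $c$. Otherwise there would be a nonzero traceless Hermitian fixed point $x$, and $c\pm\varepsilon x$ would be stationary states for small $\varepsilon$, contradicting extremality. For operators $Y$ on $C_0$, define
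\[
   \Phi_g(Y):=J_0^\dagger\big(U_O(g)\otimes Y\big)J_0.
\]
At the identity $e\in G$, the map $\Phi_e$ is the adjoint of $\mathcal T_0$. Its fixed space is thus also one-dimensional, and consists of the multiples of the identity operator.

Let $Y_g$ be the operator $PU_C(g)P$ on $C_0$. Compressing~(\ref{eqIntertwine}) to $C_0$ gives $\Phi_g(Y_g)=\chi(g)Y_g$. For $g$ near $e$ we have $Y_g\neq0$, and so
\begin{equation}
   \det\big(\Phi_g-\chi(g)\,{\rm id}\big)=0.
   \label{eqDet}
\end{equation}
Matrix entries of finite-dimensional representations are real-analytic functions on $G$, hence so is the left-hand side of~(\ref{eqDet}). Because $G$ is connected, (\ref{eqDet}) holds for \emph{all} $g\in G$, including those for which $Y_g=0$. Taking $g=h$, we obtain an operator $Y\neq0$ with $\Phi_h(Y)=Y$.

Set $D:=(U_O(h)\otimes Y)J_0-J_0Y$. Then
\begin{align*}
   D^\dagger D&=\Phi_e(Y^\dagger Y)-\Phi_h(Y)^\dagger Y-Y^\dagger\Phi_h(Y)+Y^\dagger Y\\
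   &=\Phi_e(Y^\dagger Y)-Y^\dagger Y.
\end{align*}
Stationarity gives $\tr cD^\dagger D=0$. As $c$ is invertible on $C_0$, it follows that $D=0$. In particular $Y^\dagger Y$ is fixed by $\Phi_e$, so after rescaling we may take $Y$ to be unitary. The equation $D=0$ now yields
\[
   (U_O(h)\otimes Y)\,J_0cJ_0^\dagger\,(U_O(h)\otimes Y)^\dagger=J_0\,YcY^\dagger J_0^\dagger.
\]
Tracing out $O$ shows that the state $YcY^\dagger$ is fixed by $\mathcal T_0$, so it equals $c$. Tracing out $C_0$ then shows that $h$ fixes $\tr_{C_0}J_0cJ_0^\dagger$. The marginal of this state on $S'$ is $\sigma$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{TheMain}}
\label{SecMain}
Most of the work goes into sufficiency. We first convert many copies of $\rho$ into a correlated state whose marginals are on average close to $\sigma$, and then turn this conversion into a catalyst.

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. Let $A$ be a Hilbert space of dimension $d$. For an operator $Y$ on $A$ and a state $\omega$ on $A^{\otimes n}$, put
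\[
   \bar Y:=\frac1n\sum_{i=1}^nY^{(i)},\qquad\av\omega:=\frac1n\sum_{i=1}^n\omega_i,
\]
where $Y^{(i)}$ acts on the $i$-th factor and $\omega_i$ is the $i$-th marginal. Thus $\tr\omega\bar Y=\tr\av\omega Y$. Choose an orthonormal basis $Y_1,\ldots,Y_{d^2}$ of the Hermitian operators on $A$. For a state $\tau$ on $A$, the operator
\[
   \Delta_\tau:=\sum_j\big(\bar Y_j-\tr\tau Y_j\big)^2
\]
does not depend on that choice. Consequently, for a unitary $u$ on $A$, conjugation by $u^{\otimes n}$ maps $\Delta_\tau$ to $\Delta_{u\tau u^\dagger}$. Let $P_\tau$ be the spectral projector of $\Delta_\tau$ for the interval $[0,n^{-1/2}]$. Its range is a variant of the approximate microcanonical subspaces of~\cite{YFOW,Khanian}.

\begin{lemma}
\label{LemTypical}
The projectors $P_\tau$ have the following properties.
\begin{itemize}
\item[(a)] $\tr\tau^{\otimes n}P_\tau\geq1-d^2n^{-1/2}$.
\item[(b)] $\|(\bar Y-\tr\tau Y)P_\tau\|\leq n^{-1/4}\|Y\|_2$ for Hermitian $Y$. Every state $\omega$ supported in the range of $P_\tau$ satisfies $\|\av\omega-\tau\|_2\leq n^{-1/4}$.
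\item[(c)] $\frac1n\log\rank P_\tau\to H(\tau)$ as $n\to\infty$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Each $\bar Y_j$ has variance at most $1/n$ in $\tau^{\otimes n}$, so (a) is Markov's inequality. For (b), normalize $Y$ and take it as the first basis element. Then $(\bar Y-\tr\tau Y)^2\leq\Delta_\tau$, which gives the first claim. The second follows by choosing $Y=\av\omega-\tau$.

For (c), let $\omega:=P_\tau/\rank P_\tau$. Subadditivity and concavity of the entropy give $\log\rank P_\tau=H(\omega)\leq nH(\av\omega)$, and $H(\av\omega)\to H(\tau)$ by (b). Conversely, for $\varepsilon>0$, the eigenvalues of $\tau^{\otimes n}$ that exceed $e^{-n(H(\tau)-\varepsilon)}$ have total weight $o(1)$ by the law of large numbers. Hence $\tr\tau^{\otimes n}P_\tau\leq e^{-n(H(\tau)-\varepsilon)}\rank P_\tau+o(1)$, and (a) gives the matching lower bound.
\end{IEEEproof}

The next lemma constructs the correlated extension. For a representation $X$ of a Lie group with Lie algebra $\g$, define Hermitian generators by $U_X(\exp ta)=\exp(itQ_X(a))$, $a\in\g$.

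\begin{lemma}
\label{LemExtension}
Let $A$ be a finite-dimensional unitary representation of a compact connected Lie group $G$. Let $\alpha,\alpha'$ be states on $A$ such that $H(\alpha)<H(\alpha')$, every $g\in G$ that fixes $\alpha$ fixes $\alpha'$, and
\[
   \tr\alpha\,Q_A(a)=\tr\alpha'Q_A(a)\qquad\mbox{for all }a\in\g.
\]
Then for all large $n$ there are a finite-dimensional representation $R_n$, an invariant unit vector $\Omega\in R_n$, and a unitary $U_n$ on $A^{\otimes n}\otimes R_n$ commuting with $G$, such that
\begin{equation}
   \Big\langle\tr_{R_n}U_n\big(\alpha^{\otimes n}\otimes\proj\Omega\big)U_n^\dagger\Big\rangle\to\alpha'.
   \label{eqExtension}
\end{equation}
Moreover, $\log\dim R_n=o(n)$ and $\|Q_{R_n}(a)\|=o(n)$ for each $a\in\g$.
\end{lemma}
\begin{IEEEproof}
We write $g$ also for its action on $A$ or $A^{\otimes n}$, and $dg$ for the normalized Haar measure. Fix an ${\rm Ad}$-invariant inner product on $\g$ and an orthonormal basis $(a_k)$.

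\emph{Step 1: a covariant map.} For large $n$, Lemma~\ref{LemTypical}(c) gives $\rank P_\alpha\leq\rank P_{\alpha'}$. Choose a partial isometry $W$ with $W^\dagger W=P_\alpha$ and $WW^\dagger\leq P_{\alpha'}$. It need not have any symmetry. Set
\[
   \mu:=\frac{P_\alpha\alpha^{\otimes n}P_\alpha}{\tr\alpha^{\otimes n}P_\alpha},\qquad X:=W\sqrt\mu.
\]
By Lemma~\ref{LemTypical}(a) and the gentle measurement lemma, $\|\mu-\alpha^{\otimes n}\|_1\to0$. We have $X^\dagger X=\mu$, $\|X\|_2=1$ and $X=P_{\alpha'}XP_\alpha$. If $Q=Q_A(a)$, and $q$ is its common mean in $\alpha$ and $\alpha'$, then
\[
   [\bar Q,X]=(\bar Q-q)P_{\alpha'}X-XP_\alpha(\bar Q-q).
\]
Since $Q_{A^{\otimes n}}(a)=n\bar Q$, Lemma~\ref{LemTypical}(b) gives
\begin{equation}
   \big\|[Q_{A^{\otimes n}}(a),X]\big\|_2\leq2n^{3/4}\|Q_A(a)\|_2.
   \label{eqCommutator}
\end{equation}

Put $\mu_g:=g\mu g^\dagger$, $X_g:=gXg^\dagger$ and $T:=\int\mu_g\,dg$. The operator $T$ commutes with $G$, and by continuity its support contains that of every $\mu_g$. Negative powers of $T$ are taken on this support. Identify $A^{\otimes n}\otimes L^2(G)$ with the square-integrable functions $G\to A^{\otimes n}$, on which $G$ acts by $(h\cdot f)(g)=hf(h^{-1}g)$. Define $V:A^{\otimes n}\to A^{\otimes n}\otimes L^2(G)$ by
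\[
   (Vv)(g):=X_gT^{-1/2}v.
\]
Then $V^\dagger V$ is the support projector of $T$, so $V\mu V^\dagger$ is a state. Since $hX_{h^{-1}g}=X_gh$, the map $V$ intertwines the two actions of $G$.

\emph{Step 2: the marginals.} We have $\tr_{L^2(G)}V\mu V^\dagger=\int p(g)\,\omega_g\,dg$, where
\[
   p(g):=\tr\mu_gT^{-1/2}\mu T^{-1/2}
\]
is a probability density and $\omega_g$ is a state supported in the range of $gP_{\alpha'}g^\dagger=P_{g\alpha'g^\dagger}$. We claim that
\begin{equation}
   I:=\int p(g)\,\|g\alpha g^\dagger-\alpha\|_2^2\,dg\leq2n^{-1/2}.
   \label{eqEstimate}
\end{equation}
This is an instance of the near-optimality of the square-root measurement~\cite{BK,MLW}, and we give the short proof. Let $f_j(g):=\tr g\alpha g^\dagger Y_j$ and $Z_j:=\int f_j(g)\mu_g\,dg$. Note that $p(h^{-1}g)=\tr\mu_gT^{-1/2}\mu_hT^{-1/2}$ integrates to one in either variable. Therefore
\begin{align*}
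   I&=\sum_j\iint p(h^{-1}g)\big(f_j(g)-f_j(h)\big)^2dg\,dh\\
   &=2\sum_j\Big(\int f_j^2\,dg-\tr Z_jT^{-1/2}Z_jT^{-1/2}\Big).
\end{align*}
Expand $\|T^{-1/4}Z_jT^{-1/4}-T^{1/4}\bar Y_jT^{1/4}\|_2^2\geq0$, and use the Cauchy--Schwarz inequality $\tr(\bar Y_jT^{1/2})^2\leq\tr T\bar Y_j^2$. This gives
\[
   \tr Z_jT^{-1/2}Z_jT^{-1/2}\geq2\tr Z_j\bar Y_j-\tr T\bar Y_j^2.
\]
It follows that
\begin{align*}
   I&\leq2\int\sum_j\tr\mu_g\big(\bar Y_j-f_j(g)\big)^2dg\\
   &=2\int\tr\mu_g\Delta_{g\alpha g^\dagger}\,dg=2\tr\mu\Delta_\alpha\leq2n^{-1/2},
\end{align*}
as claimed.

Now let $\varepsilon>0$. On the compact set of those $g$ with $\|g\alpha'g^\dagger-\alpha'\|_2\geq\varepsilon$, the function $\|g\alpha g^\dagger-\alpha\|_2$ has no zero, by hypothesis. It is thus bounded below there by a positive constant independent of $n$. By~(\ref{eqEstimate}), this set has probability $o(1)$ under $p$. Lemma~\ref{LemTypical}(b) gives $\|\av{\omega_g}-g\alpha'g^\dagger\|_2\leq n^{-1/4}$, and we conclude that
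\begin{equation}
   \big\langle\tr_{L^2(G)}V\mu V^\dagger\big\rangle\to\alpha'.
   \label{eqMarginals}
\end{equation}

\emph{Step 3: truncating the register.} Let $L(a)$ be the Hermitian generators of left translations on $L^2(G)$, and let $\mathcal L:=\sum_kL(a_k)^2$ be the Laplacian, which commutes with translations. Let $R_n$ be the sum of its eigenspaces with eigenvalue at most $n^{7/4}$, let $\Pi_n$ project onto $R_n$, and let $\Omega$ be the constant function $1$. By Weyl's law for the eigenvalues of the Laplacian on a compact manifold, $\dim R_n$ grows at most polynomially in $n$. Also $L(a_k)^2\leq\mathcal L$ on $R_n$, so $\|Q_{R_n}(a_k)\|\leq n^{7/8}$. This proves the last sentence of the lemma.

The range of $V$ consists of smooth functions, and $N:=V^\dagger(1\otimes\mathcal L)V$ commutes with $G$. Hence $\tr\mu N=\tr TN$. The operator $VT^{1/2}$ is given by the function $g\mapsto X_g$, and $L(a)$ maps this function to $g\mapsto-[Q_{A^{\otimes n}}(a),X_g]$. Thus
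\[
   \tr\mu N=\sum_k\int\big\|[Q_{A^{\otimes n}}({\rm Ad}_{g^{-1}}a_k),X]\big\|_2^2\,dg,
\]
which is $O(n^{3/2})$ by~(\ref{eqCommutator}). Markov's inequality yields
\[
   \eta_n:=1-\tr V\mu V^\dagger(1\otimes\Pi_n)=O(n^{-1/4}).
\]

\emph{Step 4: the unitary.} Let $V_1:=V(1\otimes\langle\Omega|)$ and $V_2:=(1\otimes\Pi_n)V_1$. Then $V_2$ is a contraction on $A^{\otimes n}\otimes R_n$ that commutes with $G$. The commutant of $G$ is a direct sum of matrix algebras, so it contains a unitary $U_n$ with $V_2=U_n|V_2|$. For $\zeta:=\mu\otimes\proj\Omega$ we have $\|(V_1-V_2)\sqrt\zeta\|_2^2=\eta_n$ and
\begin{align*}
   \|(U_n-V_2)\sqrt\zeta\|_2^2&=\tr\zeta(1-|V_2|)^2\\
   &\leq\tr\zeta(1-|V_2|^2)=\eta_n.
\end{align*}
Therefore $\|U_n\zeta U_n^\dagger-V\mu V^\dagger\|_1\leq4\sqrt{\eta_n}$. Together with~(\ref{eqMarginals}) and $\|\mu-\alpha^{\otimes n}\|_1\to0$, this proves~(\ref{eqExtension}).
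\end{IEEEproof}

The pure state $\Omega$ is not available for free, and we have to make it from a few copies of $\rho$. The following two lemmas do this with controlled permutations of identical systems, which are conserving whatever the charges are.

\begin{lemma}
\label{LemExchange}
Let $\Pi,\Pi'$ be commuting conserving projectors on a system $X$, with $\tr\gamma_X\Pi<\tr\gamma_X\Pi'$. For every $\varepsilon>0$ there is a thermal operation $\E$, whose bath consists of copies of $X$, such that $\tr\E(\omega)\Pi'\geq\tr\omega\Pi-\varepsilon$ for all states $\omega$.
\end{lemma}
\begin{IEEEproof}
For $s=(u,u')\in\{0,1\}^2$, let $\Theta_s$ project onto the joint eigenspace where $\Pi=u$ and $\Pi'=u'$. Take $M$ copies of $X$ as the bath. For a string $\mathbf s=(s_0,\ldots,s_M)$, set $\Theta_{\mathbf s}:=\Theta_{s_0}\otimes\cdots\otimes\Theta_{s_M}$, where position $0$ is the system. Call $\mathbf s$ \emph{good} if $\sum_{i=0}^Mu_i\leq\sum_{i=0}^Mu_i'$. This depends only on the orbit of $\mathbf s$ under permutations of the positions.

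Within an orbit, the fraction of strings with $u_0=1$ is $\sum_iu_i/(M+1)$, and likewise for $u_0'=1$. So there is a bijection $b$ of the strings that preserves orbits and sends every good string with $u_0=1$ to a string with $u_0'=1$. For each $\mathbf s$, choose a permutation $\pi_{\mathbf s}$ of the tensor factors with $\pi_{\mathbf s}\Theta_{\mathbf s}\pi_{\mathbf s}^\dagger=\Theta_{b(\mathbf s)}$. Then $U:=\sum_{\mathbf s}\pi_{\mathbf s}\Theta_{\mathbf s}$ is a conserving unitary, and
\[
   U^\dagger(\Pi'\otimes1)U\geq\Pi\otimes\Theta,
\]
where $\Theta$ projects onto the bath strings with $\sum_{i=1}^Mu_i<\sum_{i=1}^Mu_i'$. By the law of large numbers, $\tr\gamma_X^{\otimes M}\Theta\to1$ as $M\to\infty$.
\end{IEEEproof}

\begin{lemma}
\label{LemPrepare}
Let $\rho\neq\gamma_S$. Let $R_n$ be systems with unit vectors $\Omega\in R_n$ such that $\proj\Omega$ is conserving and $\langle\Omega|\gamma_{R_n}|\Omega\rangle=e^{-o(n)}$. Then there are integers $\ell=\ell_n=o(n)$ and thermal operations that map $\rho^{\otimes2\ell}\otimes\gamma_{R_n}$ to states whose marginal on $R_n$ has trace distance $o(1)$ from $\proj\Omega$.
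\end{lemma}
\begin{IEEEproof}
Write $\gamma=\gamma_S$. Since $\tr(\rho-\gamma)^2>0$, there is $\rho'\in\{\rho,\gamma\}$ with $2\delta:=|\tr\rho\rho'-\tr\gamma^2|>0$. A thermal operation maps $\rho^{\otimes2\ell}$ to $(\rho\otimes\rho')^{\otimes\ell}$. The swap operator on $S\otimes S$ is conserving and has eigenvalues $\pm1$. Its mean is $\tr\rho\rho'$ in $\rho\otimes\rho'$ and $\tr\gamma^2$ in $\gamma\otimes\gamma$.

Let $\Pi$ be the spectral projector of the average of the $\ell$ swaps for the values within $\delta$ of $\tr\rho\rho'$. By Hoeffding's inequality,
\[
   \tr(\rho\otimes\rho')^{\otimes\ell}\Pi\geq1-2e^{-\ell\delta^2/2},\quad\tr\gamma^{\otimes2\ell}\Pi\leq e^{-\ell\delta^2/2}.
\]
Choose $\ell\to\infty$ with $\ell=o(n)$ and $e^{-\ell\delta^2/2}<\langle\Omega|\gamma_{R_n}|\Omega\rangle$. The claim follows from Lemma~\ref{LemExchange}, applied to $\Pi\otimes1$ and $1\otimes\proj\Omega$ with $\varepsilon=1/n$.
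\end{IEEEproof}

These lemmas give a many-copy version of the theorem. The bath serves to balance the mean charges, as in~\cite{Guryanova,Khanian}.

\begin{lemma}
\label{LemManyCopies}
If $F(\rho)>F(\sigma)$ and $\Sym(\rho)\subseteq\Sym(\sigma)$, then for every $\varepsilon>0$ there are $n'$ and a thermal operation $\E$ on $S^{\otimes n'}$ with $\|\av{\E(\rho^{\otimes n'})}-\sigma\|_1<\varepsilon$. Its bath is a representation of $G_S$.
\end{lemma}
\begin{IEEEproof}
Since $\gamma=\gamma_S$ has full rank, $\tau:=\gamma+(\rho-\sigma)/M$ is a state for large integers $M$. On $A:=S^{\otimes(M+1)}$, consider
\[
   \alpha:=\rho\otimes\gamma^{\otimes M},\qquad\alpha':=\sigma\otimes\tau^{\otimes M}.
\]
We check the hypotheses of Lemma~\ref{LemExtension} for $G=G_S$. All generators have the same mean in both states, because $\rho+M\gamma=\sigma+M\tau$. An element that fixes $\alpha$ lies in $\Sym(\rho)$, so it fixes $\sigma$ and $\tau$, and hence $\alpha'$. Finally, Taylor expansion of $H$ at $\gamma$ gives
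\[
   M\big(H(\tau)-H(\gamma)\big)=-\tr(\rho-\sigma)\log\gamma+O(1/M),
\]
so that $H(\alpha')-H(\alpha)=F(\rho)-F(\sigma)+O(1/M)$. Fix $M$ so large that this is positive, and let $R_n$, $\Omega$ and $U_n$ be as in Lemma~\ref{LemExtension}.

Regard $R_n$ as a system. Then $U_n$ is conserving, all charges annihilate $\Omega$, and
\[
   \langle\Omega|\gamma_{R_n}|\Omega\rangle=\frac1{\tr e^{-K_{R_n}}}\geq\frac{e^{-\|K_{R_n}\|}}{\dim R_n}=e^{-o(n)}.
\]
Also $\rho\neq\gamma$, since $F(\rho)>0$. Let $\ell$ be as in Lemma~\ref{LemPrepare}, and start from $n':=n+2\ell$ copies of $\rho$. Take $R_n$ and $nM$ copies of $S$ from the bath. Use $2\ell$ copies of $\rho$ to bring $R_n$ close to $\proj\Omega$. The other copies of $S$ are untouched by this step and are in the state $\alpha^{\otimes n}$. Apply $U_n$ to them and $R_n$, and discard the bath. By~(\ref{eqExtension}) and $\ell=o(n)$, the mean marginal of the $n'$ remaining systems tends to $\sigma$.
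\end{IEEEproof}

The last ingredient is standard. The cyclic catalyst goes back to~\cite{Duan} and was adapted to correlated catalysis in~\cite{SS}. The use of convexity to obtain exact transitions follows~\cite{Wilming}.

\begin{lemma}
\label{LemCatalyst}
If $\E$ is a thermal operation on $S^{\otimes n}$, then $\rho\succ\av{\E(\rho^{\otimes n})}$. Moreover, the set $\{\sigma\mid\rho\succ\sigma\}$ is convex.
\end{lemma}
\begin{IEEEproof}
A conserving unitary controlled by the basis states of a neutral system is again conserving, so thermal operations can be controlled in this way. Let $\omega:=\E(\rho^{\otimes n})$, and let $\omega_{[k]}$ be its marginal on the first $k$ factors. On $S^{\otimes(n-1)}$ and a neutral counter, set
\[
   c:=\frac1n\sum_{k=1}^n\rho^{\otimes(k-1)}\otimes\omega_{[n-k]}\otimes\proj k.
\]
Starting from $\rho\otimes c$, apply $\E$ if the counter shows $n$. Then shift the $n$ copies of $S$ cyclically so that the last becomes the first, and advance the counter modulo $n$. The $k$-th term of $c$ turns into the next one in cyclic order, so the marginal $c$ is restored. The system is left in the state $\omega_{n-k}$ if $k<n$ and in $\omega_n$ if $k=n$, which averages to $\av\omega$.

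For convexity, suppose that $\sigma_0$ and $\sigma_1$ are reached with catalysts $c_0$ and $c_1$. Use $c_0\otimes c_1$ together with a neutral bit in the state $\lambda\proj0+(1-\lambda)\proj1$, and let the bit control which operation is applied. This reaches $\lambda\sigma_0+(1-\lambda)\sigma_1$ and restores the joint marginal of the bit and the two catalysts.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{TheMain}]
\emph{Necessity.} Conditions (i) and (ii) define a closed set of states $\sigma$, so we may assume $\rho\succ\sigma$. Let $C$, $c$, $B$ and $U$ realize the transition. Monotonicity of the relative entropy gives
\begin{equation}
   F(\rho)+F(c)\geq F(\omega_{SC})=F(\sigma)+F(c)+I(S:C)_\omega,
   \label{eqMutual}
\end{equation}
where $I(S:C)_\omega\geq0$ is the mutual information. This proves (i).

For (ii), let $h\in\Sym(\rho)$. We have to extend $h$ to $C$ and $B$ in a way that fixes $\gamma_B$. The element $h$ commutes with $K_S$, so it centralizes the closure of $\{\exp(itK_S)\}_{t\in\R}$, which is a torus in $G_S$. In a compact connected Lie group, centralizers of tori are connected, and the exponential map is surjective~\cite[Ch.~IV]{Knapp}. Applying the second fact to the centralizer, we get $h=\exp a$ for some $a$ in the Lie algebra of $G_S$ with $[a,iK_S]=0$.

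Let $\hat G$ be the closure of the group generated by the triples $(e^{itQ^j_S},e^{itQ^j_C},e^{itQ^j_B})$. It is a compact Lie group acting on $S$, $C$ and $B$, and its action on $SCB$ commutes with $U$. Its Lie algebra $\hat\g$ contains $\kappa:=(iK_S,iK_C,iK_B)$. Projection to the first component maps $\hat G$ onto $G_S$, and hence $\hat\g$ onto the Lie algebra of $G_S$. The kernel $\mathfrak n\subseteq\hat\g$ is an ideal, and so is its orthogonal complement $\mathfrak n^\perp$ for an invariant inner product. Choose $\hat a\in\mathfrak n^\perp$ projecting to $a$. Then $[\hat a,\kappa]$ lies in $\mathfrak n^\perp$ and projects to $[a,iK_S]=0$, so it vanishes.

The one-parameter group $\exp(t\hat a)$ therefore fixes $\gamma_B$ and commutes with $U$. The thermal operation on $SC$ is thus covariant for this action of $\R$. At $t=1$ the action on $S$ is $h$, which fixes $\rho$. By Theorem~\ref{TheNoGo} it fixes $\sigma$, which proves (ii).

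\emph{Sufficiency.} Assume (i) and (ii). If $F(\rho)=0$, then $\rho=\sigma=\gamma_S$ and there is nothing to show. Otherwise, for $0<t<1$, the state $\sigma_t:=(1-t)\sigma+t\gamma_S$ satisfies (ii), and $F(\sigma_t)\leq(1-t)F(\sigma)<F(\rho)$ by convexity. By Lemmas~\ref{LemManyCopies} and~\ref{LemCatalyst}, each $\sigma_t$ lies in the closure of $\mathcal R:=\{\sigma'\mid\rho\succ\sigma'\}$, and hence so does $\sigma$.

\emph{Exactness and correlations.} Suppose also that $F(\rho)>F(\sigma)$ and that $\sigma$ has full rank. By necessity of (ii), $\mathcal R$ lies in the affine space of Hermitian operators of trace one that are fixed by $\Sym(\rho)$. Within this space, $\sigma$ has a neighborhood of states satisfying (i) and (ii), so it is an interior point of the closure of $\mathcal R$. In finite dimension a convex set has the same interior as its closure, and thus $\sigma\in\mathcal R$.

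Next let $0<\varepsilon<F(\rho)-F(\sigma)$. On a large enough neutral system $N$ there is a full-rank state $\nu$ with $F(\nu)=F(\rho)-F(\sigma)-\varepsilon$. By what we have just shown, $\rho\otimes\gamma_N\succ\sigma\otimes\nu$, and~(\ref{eqMutual}) gives $I(SN:C)\leq\varepsilon$. Counting $N$ as part of the bath, we obtain $\rho\succ\sigma$ with $I(S:C)\leq\varepsilon$.

All auxiliary systems in Lemmas~\ref{LemManyCopies} and~\ref{LemCatalyst} are composed of copies of $S$, copies of $R_n$, and neutral systems. The argument therefore goes through unchanged if $\mathcal R$ is defined using only representations of $G_S$ as catalysts and baths.
\end{IEEEproof}

\section{Proof of Corollaries~\ref{CorModes} and~\ref{CorTwo}}
\label{SecCorollaries}
\begin{IEEEproof}[Proof of Corollary~\ref{CorModes}]
(a) The condition is closed in $\sigma$, so it is necessary by Theorem~\ref{TheNoGo}. For sufficiency, take as charges the generators of a basis of $\g$, and set all $\beta_j=0$. Gibbs states are then maximally mixed, and thermal operations involving only representations of $G$ are covariant. For a neutral system $N$ with $\dim N\geq\dim S'$, Theorem~\ref{TheMain} applies to the initial state $\rho\otimes\gamma_{S'}\otimes\proj0_N$ and the target $\gamma_S\otimes\sigma\otimes\gamma_N$. Appending $\gamma_{S'}\otimes\proj0_N$ and discarding $SN$ are covariant as well.

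(b) Sufficiency is~\cite[Theorem 2]{ST24}. For necessity, note that the inclusion $\modes(\sigma)\subseteq\modes(\rho)$ says that certain blocks $\Pi_E\sigma\Pi_{E'}$ vanish. It is therefore closed in $\sigma$, and we may consider an exact transition by a time-covariant channel $\Lambda$.

Let $\Gamma\subset\R$ be the group generated by the energy eigenvalues of $S$, $S'$ and $C$. It is free Abelian of finite rank, so its character group $G$ is a torus. Let $\xi\in G$ act on each of the three spaces as $\sum_E\xi(E)\Pi_E$. By Kronecker's theorem, the characters $E\mapsto e^{itE}$ are dense in $G$, so $\Lambda$ is $G$-covariant. A character fixes a state $\omega$ if and only if it is trivial on $\modes(\omega)$. Theorem~\ref{TheNoGo} thus shows that every character trivial on $\modes(\rho)$ is trivial on $\modes(\sigma)$. Since characters separate the points of $\Gamma/\modes(\rho)$, this is equivalent to $\modes(\sigma)\subseteq\modes(\rho)$.

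For $m=1$, the group $G_S$ is the image of this torus, and all of its elements fix $\gamma_S$. The same equivalence then identifies the inclusion with condition (ii).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{CorTwo}]
Let $|1\rangle,\ldots,|d\rangle$ be an orthonormal basis of $S$, and let $g\in G_S$ act on $S\oplus\mathbb{C}|0\rangle$ as $g\oplus1$. Let $\tau_i$ be the equal mixture of the maximally mixed state and the pure state $(|0\rangle+|i\rangle)/\sqrt2$ on this space. Then $g$ fixes $\tau_i$ only if $g|i\rangle=|i\rangle$. Hence $\tau:=\tau_1\otimes\cdots\otimes\tau_d$ is a full-rank state, on a representation $D$ of $G_S$, that is fixed only by the identity. As $G_{SD}$ is the image of $G_S$, the group $\Sym(\rho\otimes\tau)$ is trivial. Theorem~\ref{TheMain} gives $\rho\otimes\tau\succ\sigma\otimes\tau$, with some catalyst $c$ on $C$.

We finish with the swap used in~\cite{MP}. Let $\tilde S$ be a copy of $S$, and set $r_1:=\sigma_{\tilde S}\otimes\tau_D$ and $r_2:=c$. Perform the above transition on $SDC$, and then exchange $S$ and $\tilde S$. Now $S$ is in the state $\sigma$ and is uncorrelated with the rest, while the marginals on $\tilde SD$ and $C$ are $r_1$ and $r_2$. The converse follows as in~(\ref{eqMutual}), from $F(r_{1\ldots k})\geq\sum_iF(r_i)$.
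\end{IEEEproof}

\section{Conclusions}
\label{SecConclusions}
We have shown that thermal operations with a correlated catalyst are governed by one number and one group, for any family of conserved charges. Correlations remove every constraint on \emph{how much} a state breaks a symmetry, just as they remove the R\'enyi entropies in~\cite{MP}. They do not help to break a symmetry that the initial state and the Gibbs state both have.

The assumptions of Theorem~\ref{TheNoGo} matter. It fails for finite groups, and Corollary~\ref{CorTwo} shows that its conclusion fails if two parts of the catalyst are restored only separately. Our proof also uses that the catalyst is finite-dimensional and is returned exactly. It would be useful to have a quantitative version, bounding the violation of a discrete symmetry in terms of the size of the catalyst and the error with which it is returned.

Two further questions remain. We have not decided when a transition is exact if $\sigma$ is singular or if $F(\rho)=F(\sigma)$; already without charges, a rank condition appears on this boundary~\cite{MP}. We have also made no attempt to keep the catalyst or the bath small. Since condition (ii) becomes void under a small perturbation of $\rho$ that removes its symmetries, it is natural to ask how fast the catalyst must grow as that perturbation tends to zero.

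\begin{thebibliography}{99}

\bibitem{Janzing}
D.\ Janzing, P.\ Wocjan, R.\ Zeier, R.\ Geiss, and Th.\ Beth, \emph{Thermodynamic cost of reliability and low temperatures: tightening Landauer's principle and the second law}, Int.\ J.\ Theor.\ Phys.\ \textbf{39}, 2717 (2000).

\bibitem{HO}
M.\ Horodecki and J.\ Oppenheim, \emph{Fundamental limitations for quantum and nanoscale thermodynamics}, Nat.\ Commun.\ \textbf{4}, 2059 (2013).

\bibitem{Brandao}
F.\ Brand\~ao, M.\ Horodecki, N.\ Ng, J.\ Oppenheim, and S.\ Wehner, \emph{The second laws of quantum thermodynamics}, Proc.\ Natl.\ Acad.\ Sci.\ USA \textbf{112}, 3275 (2015).

\bibitem{MP}
M.\ P.\ M\"uller and M.\ Pastena, \emph{A generalization of majorization that characterizes Shannon entropy}, IEEE Trans.\ Inf.\ Theory \textbf{62}, 1711 (2016).

\bibitem{Mueller}
M.\ P.\ M\"uller, \emph{Correlating thermal machines and the second law at the nanoscale}, Phys.\ Rev.\ X \textbf{8}, 041051 (2018).

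\bibitem{ST24}
N.\ Shiraishi and R.\ Takagi, \emph{Arbitrary amplification of quantum coherence in asymptotic and catalytic transformation}, Phys.\ Rev.\ Lett.\ \textbf{132}, 180202 (2024), arXiv:2308.12338.

\bibitem{ST25}
N.\ Shiraishi and R.\ Takagi, \emph{Recovery of the second law in fully quantum thermodynamics}, arXiv:2510.05642.

\bibitem{YFOW}
N.\ Yunger Halpern, P.\ Faist, J.\ Oppenheim, and A.\ Winter, \emph{Microcanonical and resource-theoretic derivations of the thermal state of a quantum system with noncommuting charges}, Nat.\ Commun.\ \textbf{7}, 12051 (2016).

\bibitem{Guryanova}
Y.\ Guryanova, S.\ Popescu, A.\ J.\ Short, R.\ Silva, and P.\ Skrzypczyk, \emph{Thermodynamics of quantum systems with multiple conserved quantities}, Nat.\ Commun.\ \textbf{7}, 12049 (2016).

\bibitem{Khanian}
Z.\ B.\ Khanian, M.\ N.\ Bera, A.\ Riera, M.\ Lewenstein, and A.\ Winter, \emph{Resource theory of heat and work with non-commuting charges}, Ann.\ Henri Poincar\'e \textbf{24}, 1725 (2023).

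\bibitem{LM}
M.\ Lostaglio and M.\ P.\ M\"uller, \emph{Coherence and asymmetry cannot be broadcast}, Phys.\ Rev.\ Lett.\ \textbf{123}, 020403 (2019).

\bibitem{MS}
I.\ Marvian and R.\ W.\ Spekkens, \emph{No-broadcasting theorem for quantum asymmetry and coherence and a trade-off relation for approximate broadcasting}, Phys.\ Rev.\ Lett.\ \textbf{123}, 020404 (2019).

\bibitem{KGS}
T.\ V.\ Kondra, R.\ Ganardi, and A.\ Streltsov, \emph{Coherence manipulation in asymmetry and thermodynamics}, Phys.\ Rev.\ Lett.\ \textbf{132}, 200201 (2024).

\bibitem{SS}
N.\ Shiraishi and T.\ Sagawa, \emph{Quantum thermodynamics of correlated-catalytic state conversion at small scale}, Phys.\ Rev.\ Lett.\ \textbf{126}, 150502 (2021).

\bibitem{Shiraishi}
N.\ Shiraishi, \emph{Quantum thermodynamics with coherence: Covariant Gibbs-preserving operation is characterized by the free energy}, arXiv:2406.06234.

\bibitem{APS}
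J.\ Ao, A.\ Philip, and A.\ Streltsov, \emph{Equivalence of correlated catalytic and marginal asymptotic transformations in quantum resource theories}, arXiv:2611.06573.

\bibitem{LMP}
M.\ Lostaglio, M.\ P.\ M\"uller, and M.\ Pastena, \emph{Stochastic independence as a resource in small-scale thermodynamics}, Phys.\ Rev.\ Lett.\ \textbf{115}, 150402 (2015).

\bibitem{TS22}
R.\ Takagi and N.\ Shiraishi, \emph{Correlation in catalysts enables arbitrary manipulation of quantum coherence}, Phys.\ Rev.\ Lett.\ \textbf{128}, 240501 (2022).

\bibitem{String}
D.\ P\'erez-Garc\'ia, M.\ M.\ Wolf, M.\ Sanz, F.\ Verstraete, and J.\ I.\ Cirac, \emph{String order and symmetries in quantum spin lattices}, Phys.\ Rev.\ Lett.\ \textbf{100}, 167202 (2008).

\bibitem{KW}
M.\ Keyl and R.\ F.\ Werner, \emph{Optimal cloning of pure states, testing single clones}, J.\ Math.\ Phys.\ \textbf{40}, 3283 (1999).

\bibitem{BK}
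H.\ Barnum and E.\ Knill, \emph{Reversing quantum dynamics with near-optimal quantum and classical fidelity}, J.\ Math.\ Phys.\ \textbf{43}, 2097 (2002).

\bibitem{MLW}
H.\ K.\ Mishra, L.\ Lami, and M.\ M.\ Wilde, \emph{Near-optimal performance of square-root measurement for general score functions and quantum ensembles}, preprint (2025).

\bibitem{Duan}
R.\ Duan, Y.\ Feng, X.\ Li, and M.\ Ying, \emph{Multiple-copy entanglement transformation and entanglement catalysis}, Phys.\ Rev.\ A \textbf{71}, 042319 (2005).

\bibitem{Wilming}
H.\ Wilming, \emph{Correlations in typicality and an affirmative solution to the exact catalytic entropy conjecture}, Quantum \textbf{6}, 858 (2022).

\bibitem{Knapp}
A.\ W.\ Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, Boston, 2002.

\end{thebibliography}
\end{document}
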